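\documentclass[reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\numberwithin{equation}{section}

\begin{document}

\title{\bf Comparison without blow-up for Hamilton-Jacobi equations with strong tangential coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the comparison principle of Forcadel, Imbert and Monneau (\textit{ESAIM: COCV}, 2025) for coercive, possibly non-convex, Hamilton-Jacobi equations with a dynamic boundary condition. The hypotheses are unchanged. The original argument regularizes the subsolution, performs two blow-ups and studies the critical slopes of a one-dimensional limit problem. We replace all of this by one linear term in the classical doubling of variables. Its slope is a constant, chosen after the tangential variables have been doubled. The same device treats bounded $C^1$ domains, under weaker assumptions than in that work.
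\end{abstract}

\tableofcontents

\section{Introduction}

Let $T>0$ and let $\Omega$ be an open subset of $\R^d$, $d\ge1$. Writing $X=(t,x)$, we study the ordering of viscosity subsolutions and supersolutions of
\begin{equation}\label{eq:hj}
\begin{cases}
u_t+H(X,Du)=0&\text{in }(0,T)\times\Omega,\\
u_t+F(X,Du)=0&\text{on }(0,T)\times\partial\Omega,
\end{cases}
\end{equation}
with initial datum $u_0$. Except in Section~\ref{s:bounded}, $\Omega$ is the half space $\R^{d-1}\times(0,+\infty)$.

The boundary condition has its usual relaxed meaning. Set $Q:=[0,T)\times\overline\Omega$. An upper semi-continuous function $u:Q\to\R$ is a \emph{subsolution} if, whenever $\varphi$ is $C^1$ and $u-\varphi$ has a local maximum relative to $Q$ at a point $X$ with $t>0$,
\begin{equation}\label{eq:sub}
\begin{cases}
\varphi_t(X)+H(X,D\varphi(X))\le0&\text{if }x\in\Omega,\\
\varphi_t(X)+\min(F,H)(X,D\varphi(X))\le0&\text{if }x\in\partial\Omega.
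\end{cases}
\end{equation}
Lower semi-continuous \emph{supersolutions} are defined with local minima, reversed inequalities, and $\max(F,H)$ in place of $\min(F,H)$.

We write $x=(x',x_d)$, $p=(p',p_d)$, $e_d=(0,\dots,0,1)$, $Y=(s,y)$ and $c^+=\max(c,0)$. The moduli $\omega,\omega_L:[0,+\infty)\to[0,+\infty)$ are nondecreasing and tend to $0$ at $0$. The following structure conditions are those of \cite{FIM}. For $H:[0,T]\times\overline\Omega\times\R^d\to\R$ and every $L>0$, they read
\begin{equation}\label{eq:H}
\left\{\begin{array}{rl}
\text{\bf i)}&H\text{ is continuous and }H(\cdot,0)\text{ is bounded;}\\[1mm]
\text{\bf ii)}&|H(X,p)-H(X,q)|\le\omega_L(|p-q|)\quad\text{for }p,q\in[-L,L]^d;\\[1mm]
\text{\bf iii)}&H(Y,p)-H(X,p)\le\omega\big(|Y-X|\,(1+|p'|+H(X,p)^+)\big)\quad\text{if }x_d=y_d;\\[1mm]
\text{\bf iv)}&H(X,p)\to+\infty\text{ as }|p_d|\to+\infty,\text{ uniformly in $X$ and }p'\in[-L,L]^{d-1}.
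\end{array}\right.
\end{equation}
For $F:[0,T]\times\partial\Omega\times\R^d\to\R$ and every $L>0$, they read
\begin{equation}\label{eq:F}
\left\{\begin{array}{rl}
\text{\bf i)}&F\text{ is continuous and nonincreasing in $p_d$, and }F(\cdot,0)\text{ is bounded;}\\[1mm]
\text{\bf ii)}&|F(X,p)-F(X,q)|\le\omega_L(|p-q|)\quad\text{for }p,q\in[-L,L]^d;\\[1mm]
\text{\bf iii)}&F(Y,p)-F(X,p)\le\omega\big(|Y-X|\,(1+|p'|+\max(F,H)(X,p)^+)\big);\\[1mm]
\text{\bf iv)}&F(X,p)\to+\infty\text{ as }p_d\to-\infty,\text{ uniformly in $X$ and }p'\in[-L,L]^{d-1}.
\end{array}\right.
\end{equation}

\begin{theo}[Comparison on a half space; {\cite[Theorem 1.1]{FIM}}]\label{th:main}
Assume \eqref{eq:H} and \eqref{eq:F}, and let $u_0:\overline\Omega\to\R$ be uniformly continuous. Let $u$ be a subsolution and $v$ a supersolution of \eqref{eq:hj} such that, for some $C_T>0$,
\begin{equation}\label{eq:data}
u\le u_0+C_T\ \text{ and }\ v\ge u_0-C_T\ \text{ in }Q,\qquad u(0,\cdot)\le u_0\le v(0,\cdot)\ \text{ in }\overline\Omega.
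\end{equation}
Then $u\le v$ in $Q$.
\end{theo}

\begin{rem}
The second comparison theorem of \cite{FIM}, on bounded $C^1$ domains, is contained in Theorem~\ref{th:bounded} below. Statement numbers from \cite{FIM} refer to the arXiv version of January 2024.
\end{rem}

\paragraph{Main contribution.}
What is new is the proof of Theorem~\ref{th:main}. It starts from definition \eqref{eq:sub} and quotes no other result. It uses no sup-convolution, Lipschitz estimate, weak continuity at the boundary, blow-up, half-relaxed limit or critical slope.

We first double the tangential variables $(t,x')$ only, and fix a maximum point. We then double the normal variable near that point, with the penalty
\begin{equation}\label{eq:tilt}
\mu(x_d-y_d)+\frac k2(x_d-y_d)^2,\qquad k\to+\infty.
\end{equation}
The linear term vanishes when $x_d=y_d$, so the new maximum points return to the old one whatever the constant $\mu$ is. We may therefore choose $\mu$ knowing that point and the tangential derivatives there. We take it so that the subsolution just fails the inequality involving $F$. The subsolution must then satisfy the inequality involving $H$, which bounds the normal derivative. If the supersolution uses $F$, its normal derivative is at least $\mu$, and for such slopes the subsolution almost satisfies the inequality involving $F$ too. In both cases we can subtract two inequalities for the same nonlinearity.

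\paragraph{Comparison with known results.}
Guerand \cite{G} treated non-convex equations in one dimension without dependence on $(t,x)$. Lions and Souganidis \cite{LS} introduced the reduction to a one-dimensional problem by blow-up, which Barles and Chasseigne developed in \cite{BC}. Forcadel, Imbert and Monneau reached the strong coupling between $(t,x')$ and $p_d$ allowed by conditions iii) by means of two simultaneous blow-ups, first for $d=1$ \cite{FIMnote} and then in general \cite{FIM}. Their method has since been adapted to Ventcell conditions \cite{BCV} and to junctions \cite{FM}, which we do not consider. We know of no earlier proof of Theorem~\ref{th:main} by another method.

Three features of our proof come from \cite{FIM}. The normal variable is penalized on a finer scale than the tangential ones. The conclusion of Lemma~\ref{lem:key} is modelled on the alternative in \cite[Corollary 2.5]{FIM}. The closing estimate is the one in Step~7 of their proof.

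Terms linear in the difference of the distances to the boundary are classical for Neumann-type and dynamic conditions; see Lions \cite{L}, Ishii \cite{I}, Barles \cite{B} and Barles, Ishii and Mitake \cite{BIM} for this circle of ideas. There, the test function is designed to rule out the boundary condition for both semi-solutions, and the coefficient of the linear term is in general a function that has to be regularized and estimated. Here it is a number, it needs no estimate, and the boundary condition is ruled out for the subsolution only. When $F$ stays above the relevant level, we take $\mu$ large, and \eqref{eq:tilt} pushes the point of the supersolution into $\Omega$, as in Soner's argument for state constraints \cite{S}.

\paragraph{Organization of the paper.}
Section~\ref{s:boundary} contains the argument based on \eqref{eq:tilt}. Section~\ref{s:barriers} provides a standard barrier estimate. Theorem~\ref{th:main} is proved in Section~\ref{s:half}. Bounded domains are the subject of Section~\ref{s:bounded}.

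\section{Boundary lemmas}\label{s:boundary}

We begin with the usual fact on penalized maxima (compare \cite[Section 3]{CIL}).

\begin{lem}[Penalization]\label{lem:pen}
Let $K\subset\R^N$ be compact, $w:K\to\R\cup\{-\infty\}$ upper semi-continuous and $g:K\to[0,+\infty)$ continuous, with $m:=\sup_{\{g=0\}}w>-\infty$. Let $Z_k$ maximize $w-kg$ over $K$. Then $kg(Z_k)\to0$ as $k\to+\infty$, and every cluster point $Z$ of $(Z_k)$ satisfies $g(Z)=0$ and $w(Z)=m$.
\end{lem}

\begin{proof}
We have $0\le kg(Z_k)\le w(Z_k)-m$ and $w$ is bounded above, so $g(Z_k)\to0$. Along any subsequence converging to some $Z$, we get $g(Z)=0$ and $0\le\limsup kg(Z_k)\le w(Z)-m\le0$.
\end{proof}

The next lemma is the core of the paper. It can be read as a Lagrange multiplier rule for maxima over
\[
\Delta:=\{(X,Y)\in Q\times Q:\ x_d=y_d\}.
\]

\begin{lem}[Viscosity inequalities for a common nonlinearity]\label{lem:key}
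Let $H$ and $F$ be continuous. Assume that $H$ satisfies \eqref{eq:H}~iv), and that each map $p_d\mapsto F(X,p',p_d)$ is nonincreasing and tends to $+\infty$ at $-\infty$. Let $u$ be a subsolution, $v$ a supersolution and $\phi$ a $C^1$ function. Suppose that $u(X)-v(Y)-\phi(X,Y)$ has a local maximum relative to $\Delta$ at $(\bar X,\bar Y)$, with $\bar t,\bar s>0$. Define two elements of $\R\times\R^d$ by
\[
(a,p):=D_X\phi(\bar X,\bar Y),\qquad (b,q):=-D_Y\phi(\bar X,\bar Y).
\]
Then there exist $\lambda\in\R$ and $G\in\{H,F\}$, with $G=H$ if $\bar x_d>0$, such that
\begin{equation}\label{eq:key}
a+\max(G,H)(\bar X,p+\lambda e_d)\ \le\ 0\ \le\ b+G(\bar Y,q+\lambda e_d).
\end{equation}
\end{lem}

\begin{proof}
Adding $|X-\bar X|^2+|Y-\bar Y|^2$ to $\phi$ does not change $a,b,p,q$. We may thus assume that $(\bar X,\bar Y)$ is the only maximum point in $K\cap\Delta$, where $K$ is a compact neighbourhood of $(\bar X,\bar Y)$ in $Q\times Q$ on which $t,s>0$.

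\step{Step 1: choice of the slope.}
By coercivity, there is $R>0$ such that
\begin{equation}\label{eq:R}
a+H(\bar X,p+\lambda e_d)>0\quad\text{for }|\lambda|\ge R.
\end{equation}
Fix $\e>0$. If $\bar x_d>0$, take $\mu:=0$. If $\bar x_d=0$, set
\[
f(\lambda):=a+F(\bar X,p+\lambda e_d),\qquad \mu:=\max\{\lambda\le R:\ f(\lambda)\ge\e\}.
\]
Since $f$ is continuous and tends to $+\infty$ at $-\infty$, the number $\mu$ is well defined, and
\begin{equation}\label{eq:mu}
f(\mu)\ge\e,\qquad f(\lambda)\le\e\quad\text{whenever }\mu\le\lambda<R.
\end{equation}

\step{Step 2: doubling the normal variable.}
Let $(X^k,Y^k)$ maximize over $K$ the function
\[
u(X)-v(Y)-\phi(X,Y)-\mu(x_d-y_d)-\frac k2(x_d-y_d)^2 .
\]
The linear term vanishes on $\Delta$, so Lemma~\ref{lem:pen} gives $(X^k,Y^k)\to(\bar X,\bar Y)$. For large $k$, we therefore have a local maximum relative to $Q\times Q$. The viscosity inequalities apply to $u$ at $X^k$ with derivatives $(a^k,p^k+\lambda^ke_d)$, and to $v$ at $Y^k$ with derivatives $(b^k,q^k+\lambda^ke_d)$, where
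\[
\lambda^k:=\mu+k(x^k_d-y^k_d),\qquad (a^k,p^k,b^k,q^k):=(D_X\phi,-D_Y\phi)(X^k,Y^k)\to(a,p,b,q).
\]
If $\bar x_d>0$, both points are interior for large $k$.

\step{Step 3: the subsolution.}
If $k$ is large and $x^k_d=0$, then $\bar x_d=0$ and $\lambda^k\le\mu$. As $F$ is monotone and continuous,
\[
a^k+F(X^k,p^k+\lambda^ke_d)\ \ge\ a^k+F(X^k,p^k+\mu e_d)\ =\ f(\mu)+o(1)\ >\ 0.
\]
Hence, whether or not $x^k_d=0$, \eqref{eq:sub} yields $a^k+H(X^k,p^k+\lambda^ke_d)\le0$ for all large $k$. By \eqref{eq:H}~iv), the sequence $(\lambda^k)$ is bounded. We pass to a subsequence along which $\lambda^k\to\lambda$, and obtain
\begin{equation}\label{eq:subH}
a+H(\bar X,p+\lambda e_d)\le0.
\end{equation}
In particular $|\lambda|<R$, by \eqref{eq:R}.

\step{Step 4: the supersolution.}
If $b^k+H(Y^k,q^k+\lambda^ke_d)\ge0$ for infinitely many $k$, then \eqref{eq:key} holds with $G=H$, and the proof is complete. Otherwise, for all large $k$,
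\[
y^k_d=0\qquad\text{and}\qquad b^k+F(Y^k,q^k+\lambda^ke_d)\ge0.
\]
Then $\bar x_d=0$ and $\lambda^k\ge\mu$, so that $\mu\le\lambda<R$. Using \eqref{eq:mu}, we find
\begin{equation}\label{eq:almost}
a+F(\bar X,p+\lambda e_d)\le\e,\qquad b+F(\bar Y,q+\lambda e_d)\ge0.
\end{equation}
If this second case occurs for every $\e>0$, we have numbers $\lambda_\e\in(-R,R)$ satisfying \eqref{eq:subH} and \eqref{eq:almost}. Any cluster point of $\lambda_\e$ as $\e\to0$ satisfies \eqref{eq:key} with $G=F$.
\end{proof}

\begin{rem}\label{rem:local}
The proof is local: $u,v,\phi,H,F$ need to be defined, and to satisfy the hypotheses, only for space-time points close to $\bar X$ and $\bar Y$.
\end{rem}

\section{Barriers}\label{s:barriers}

Because the half space is unbounded, we need the initial condition to hold uniformly in space. This follows from a classical barrier argument.

\begin{lem}[Uniform control from the initial datum]\label{lem:barrier}
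Under the hypotheses of Theorem~\ref{th:main}, for every $\e>0$ there is $C>0$ such that
\[
u(t,x)-v(s,y)\le4\e+C(t+s+|x-y|)\qquad\text{for all }(t,x),(s,y)\in Q.
\]
\end{lem}

\begin{proof}
Since $u_0$ is uniformly continuous on the convex set $\overline\Omega$, there is $L>0$ such that $|u_0(x)-u_0(z)|\le\e+L|x-z|$ for all $x,z\in\overline\Omega$. By conditions i) and ii), there is $C\ge L+1$ such that $|H|,|F|\le C$ when $|p|\le L+1$. For $z\in\overline\Omega$ and $\sigma>0$, set
\[
B(t,x):=\e+\sqrt{\e^2+(L+1)^2|x-z|^2}+Ct+\frac\sigma{T-t}.
\]
By \eqref{eq:data}, the upper semi-continuous function $u-u_0(z)-B$ is at most $C_T-|x-z|-\sigma/(T-t)$, so it attains its maximum over $Q$. As $B_t>C$ and $|DB|\le L+1$, \eqref{eq:sub} excludes a maximum point with $t>0$. At $t=0$ the function is nonpositive. Hence $u\le u_0(z)+B$ in $Q$, and symmetrically $v\ge u_0(z)-B$. Thus $u(t,x)-v(s,y)\le B(t,x)+B(s,y)$. Take $z=y$ and let $\sigma\to0$.
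\end{proof}

\section{The comparison principle on a half space}\label{s:half}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $u(X_0)>v(X_0)$ at some $X_0=(t_0,x_0)\in Q$. Fix $\eta>0$ such that
\[
m:=u(X_0)-v(X_0)-\frac{2\eta}{T-t_0}>0.
\]

\step{Step 1: doubling the tangential variables.}
Let $g(y):=\sqrt{1+|y|^2}$, so that $|Dg|\le1$. For $\nu>0$ and $\alpha\ge0$, set
\[
\phi(X,Y):=\frac{|X-Y|^2}{2\nu}+\frac\eta{T-t}+\frac\eta{T-s}+\alpha g(y),\qquad
M_{\nu,\alpha}:=\sup_{(X,Y)\in\Delta}\{u(X)-v(Y)-\phi(X,Y)\}.
\]
Apply Lemma~\ref{lem:barrier} with $\e=m/16$. Since $t+s+|x-y|\le2\min(t,s)+2|X-Y|$, and $2Cr-r^2/(2\nu)\le2C^2\nu$ for all $r$, we have
\begin{equation}\label{eq:upper}
u(X)-v(Y)-\phi(X,Y)\le\frac m4+2C^2\nu+2C\min(t,s)-\frac\eta{T-t}-\frac\eta{T-s}-\alpha g(y).
\end{equation}
Consequently $m-\alpha g(x_0)\le M_{\nu,\alpha}<+\infty$ for all $\nu>0$ and $\alpha\ge0$.

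Now let $\nu,\alpha>0$ satisfy $2C^2\nu\le m/4$ and $\alpha g(x_0)\le m/2$. By Lemma~\ref{lem:barrier}, the left-hand side of \eqref{eq:upper} tends to $-\infty$ when $|x|+|y|\to+\infty$ or $\max(t,s)\to T$. So $M_{\nu,\alpha}$ is attained at some $(\bar X,\bar Y)\in\Delta$. As $M_{\nu,\alpha}\ge m/2$, \eqref{eq:upper} forces $\bar t,\bar s>0$.

\step{Step 2: size of the penalty.}
Put $r:=|\bar X-\bar Y|$. Using $(\bar X,\bar Y)$ as a competitor for $M_{2\nu,0}$ gives
\[
M_{2\nu,0}\ge M_{\nu,\alpha}+\frac{r^2}{4\nu}.
\]
By exchanging two suprema, $M_{\nu,\alpha}\uparrow M_{\nu,0}$ as $\alpha\downarrow0$. Hence, for $\alpha$ small enough depending on $\nu$,
\begin{equation}\label{eq:rho}
\frac{r^2}\nu\le\rho_\nu:=4(M_{2\nu,0}-M_{\nu,0})+\nu.
\end{equation}
The map $\nu\mapsto M_{\nu,0}$ is finite, nondecreasing and bounded below by $m$. It has a finite limit at $0$, and therefore $\rho_\nu\to0$ as $\nu\to0$.

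\step{Step 3: the viscosity inequalities.}
We apply Lemma~\ref{lem:key} at $(\bar X,\bar Y)$. Here
\[
a=\frac{\bar t-\bar s}\nu+\frac\eta{(T-\bar t)^2},\qquad
b=\frac{\bar t-\bar s}\nu-\frac\eta{(T-\bar s)^2},\qquad
p=\frac{\bar x-\bar y}\nu,\qquad q=p-\alpha Dg(\bar y).
\]
We obtain $G\in\{H,F\}$ and a vector $P:=p+\lambda e_d$ such that
\begin{equation}\label{eq:diff}
\frac{2\eta}{T^2}\le a-b\le G(\bar Y,P-\alpha Dg(\bar y))-G(\bar X,P)
\end{equation}
and
\begin{equation}\label{eq:bounds}
|P'|\le\frac r\nu,\qquad \max(G,H)(\bar X,P)\le-a\le\frac r\nu.
\end{equation}
Since $r/\nu\le\sqrt{\rho_\nu/\nu}$, \eqref{eq:bounds} and \eqref{eq:H}~iv) give $|P|+1\le L$, for some $L$ depending on $\nu$ but not on $\alpha$.

\step{Step 4: the contradiction.}
We estimate the right-hand side of \eqref{eq:diff} with conditions ii) and iii) for $G$, recalling that $\bar x_d=\bar y_d$. By \eqref{eq:bounds} and \eqref{eq:rho},
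\[
\frac{2\eta}{T^2}\le\omega_L(\alpha)+\omega\Big(r+\frac{2r^2}\nu\Big)\le\omega_L(\alpha)+\omega\big(\sqrt{\nu\rho_\nu}+2\rho_\nu\big).
\]
Letting $\alpha\to0$ and then $\nu\to0$ gives $\eta\le0$, a contradiction.
\end{proof}

\section{The comparison principle on a bounded domain}\label{s:bounded}

In this section $\Omega$ is a bounded open set of class $C^1$, with outward unit normal $n$. We assume
\begin{equation}\label{eq:HFb}
\left\{\begin{array}{rl}
\text{\bf i)}&H\text{ and }F\text{ are continuous;}\\[1mm]
\text{\bf ii)}&H(X,p)\to+\infty\text{ as }|p|\to+\infty,\text{ uniformly in }X;\\[1mm]
\text{\bf iii)}&\text{each map }\lambda\mapsto F(X,p-\lambda n(x))\text{ is nonincreasing and tends to $+\infty$ at $-\infty$;}\\[1mm]
\text{\bf iv)}&\text{for $G=H$ and $x\in\overline\Omega$, and for $G=F$ and $x\in\partial\Omega$,}\\
&G(s,x,p)-G(t,x,p)\le\omega\big(|t-s|\,(1+\max(G,H)(t,x,p)^+)\big).
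\end{array}\right.
\end{equation}
These conditions follow from those of \cite[Theorem 5.1]{FIM}, where an estimate like iv) is also required in the space variable.

\begin{theo}[Comparison on a bounded $C^1$ domain]\label{th:bounded}
Assume \eqref{eq:HFb} and let $u_0\in C(\overline\Omega)$. If a subsolution $u$ and a supersolution $v$ of \eqref{eq:hj} satisfy \eqref{eq:data}, then $u\le v$ in $Q$.
\end{theo}

\begin{proof}
Suppose that $u>v$ somewhere.

\step{Step 1: doubling the time variable.}
On $[0,T]^2\times\overline\Omega$, consider
\[
w(t,s,x):=u(t,x)-v(s,x)-\frac\eta{T-t}-\frac\eta{T-s},
\]
with $w:=-\infty$ if $\max(t,s)=T$. This function is upper semi-continuous by \eqref{eq:data}. Fix $\eta>0$ so small that $\sup_{\{t=s\}}w>0$. Let $(\bar t,\bar s,\bar x)$, which depends on $k$, maximize $w-\frac k2(t-s)^2$. Since $w(0,0,\cdot)<0$, Lemma~\ref{lem:pen} shows that $\bar t,\bar s\in(0,T)$ for large $k$, and that $k(\bar t-\bar s)^2\to0$.

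Fix a large $k$. Set $\bar X:=(\bar t,\bar x)$, $\bar Y:=(\bar s,\bar x)$ and
\[
\psi(t,s):=\frac k2(t-s)^2+\frac\eta{T-t}+\frac\eta{T-s},\qquad a:=\psi_t(\bar t,\bar s),\qquad b:=-\psi_s(\bar t,\bar s).
\]
In the next two steps we find $P\in\R^d$ and $G\in\{H,F\}$, with $G=H$ if $\bar x\in\Omega$, such that
\begin{equation}\label{eq:claim}
a+\max(G,H)(\bar X,P)\le0\le b+G(\bar Y,P).
\end{equation}

\step{Step 2: flattening the boundary.}
If $\bar x\in\partial\Omega$, choose orthonormal coordinates in which $\Omega$ is locally $\{x_d>\gamma(x')\}$ with $\gamma\in C^1$, and let $\Phi(z):=(z',z_d+\gamma(z'))$. Locally, $u(t,\Phi(z))$ and $v(t,\Phi(z))$ are a subsolution and a supersolution on the half space, for the nonlinearities
\[
\tilde G(t,z,p):=G\big(t,\Phi(z),(p',0)+p_d(-D\gamma(z'),1)\big),\qquad G\in\{H,F\}.
\]
At the boundary, $(-D\gamma,1)$ is a positive multiple of $-n$. So $\tilde H$ and $\tilde F$ satisfy \eqref{eq:HFb} i)--iii) locally. Moreover, \eqref{eq:claim} for $\tilde H,\tilde F$ gives \eqref{eq:claim} for $H,F$, because $\bar X$ and $\bar Y$ have the same space component. If $\bar x\in\Omega$, we simply translate so that $\bar x_d>0$. In both cases it is enough to prove \eqref{eq:claim} when $\Omega$ coincides with the half space near $\bar x$, using only i)--iii).

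\step{Step 3: proof of \eqref{eq:claim}.}
Let $(X^j,Y^j)$ maximize
\[
u(X)-v(Y)-\psi(t,s)-|X-\bar X|^2-|Y-\bar Y|^2-j|x'-y'|^2
\]
over a small compact neighbourhood of $(\bar X,\bar Y)$ in $\Delta$. On $\Delta$, the equality $x'=y'$ means $x=y$. Hence Lemma~\ref{lem:pen} gives $(X^j,Y^j)\to(\bar X,\bar Y)$ as $j\to+\infty$. For large $j$, Lemma~\ref{lem:key} and Remark~\ref{rem:local} provide $P^j\in\R^d$ and $G^j\in\{H,F\}$, with $G^j=H$ if $x^j_d>0$, such that
\[
a^j+\max(G^j,H)(X^j,P^j)\le0\le b^j+G^j\big(Y^j,P^j-2(x^j-\bar x)-2(y^j-\bar x)\big),
\]
where $a^j\to a$ and $b^j\to b$. By \eqref{eq:HFb}~ii), the sequence $(P^j)$ is bounded. Along a subsequence, $G^j$ is constant and $P^j$ converges. This proves \eqref{eq:claim}.

\step{Step 4: the contradiction.}
We return to the original coordinates. Since $-a\le k|\bar t-\bar s|$, \eqref{eq:claim} and \eqref{eq:HFb}~iv) give
\[
\frac{2\eta}{T^2}\le a-b\le G(\bar Y,P)-G(\bar X,P)\le\omega\big(|\bar t-\bar s|+k|\bar t-\bar s|^2\big).
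\]
The right-hand side tends to $0$ as $k\to+\infty$, which is absurd.
\end{proof}

\begin{rem}
We do not deduce Theorem~\ref{th:bounded} from the proof in Section~\ref{s:half} through the invariance statement \cite[Lemma 5.2]{FIM}, because a $C^1$ change of variables need not preserve \eqref{eq:H}~iii). Take $d=2$, $H=|p|$ and $\gamma(z_1)=|z_1|^{3/2}$. At $p=r^{-1/2}(-1,1)$, the difference between the values of $\tilde H$ at $z_1=r$ and at $z_1=0$ tends to $3/(2\sqrt2)$ as $r\downarrow0$, although $r(1+|p|)\to0$. Doubling time first bounds the whole gradient, and continuity in $x$ then suffices.
\end{rem}

\begin{thebibliography}{99}

\bibitem{B} G. Barles, \emph{Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications}, J. Differential Equations 154 (1999), 191--224.

\bibitem{BC} G. Barles and E. Chasseigne, \emph{On Modern Approaches of Hamilton-Jacobi Equations and Control Problems with Discontinuities}, Birkh\"auser, 2024. See also arXiv:1812.09197.

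\bibitem{BCV} G. Barles and E. Chasseigne, \emph{Some comparison results for first-order Hamilton-Jacobi equations and second-order fully nonlinear parabolic equations with Ventcell boundary conditions}, arXiv:2405.01899.

\bibitem{BIM} G. Barles, H. Ishii and H. Mitake, \emph{On the large time behavior of solutions of Hamilton-Jacobi equations associated with nonlinear boundary conditions}, Arch. Ration. Mech. Anal. 204 (2012), 515--558.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{FIMnote} N. Forcadel, C. Imbert and R. Monneau, \emph{Coercive Hamilton-Jacobi equations in domains: the twin blow-ups method}, C. R. Math. 362 (2024), 829--839.

\bibitem{FIM} N. Forcadel, C. Imbert and R. Monneau, \emph{The twin blow-up method for Hamilton-Jacobi equations in higher dimension}, ESAIM Control Optim. Calc. Var. 31 (2025), article 12; arXiv:2401.07741.

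\bibitem{FM} N. Forcadel and R. Monneau, \emph{Beyond uniqueness: relaxation calculus of junction conditions for coercive Hamilton-Jacobi equations}, arXiv:2502.03840.

\bibitem{G} J. Guerand, \emph{Classification of nonlinear boundary conditions for 1D nonconvex Hamilton-Jacobi equations}, arXiv:1609.08867.

\bibitem{I} H. Ishii, \emph{Fully nonlinear oblique derivative problems for nonlinear second-order elliptic PDEs}, Duke Math. J. 62 (1991), 633--661.

\bibitem{L} P.-L. Lions, \emph{Neumann type boundary conditions for Hamilton-Jacobi equations}, Duke Math. J. 52 (1985), 793--820.

\bibitem{LS} P.-L. Lions and P. Souganidis, \emph{Well-posedness for multi-dimensional junction problems with Kirchoff-type conditions}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 28 (2017), 807--816.

\bibitem{S} H. M. Soner, \emph{Optimal control with state-space constraint I}, SIAM J. Control Optim. 24 (1986), 552--561.

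\end{thebibliography}

\end{document}
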